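\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\gr{{\rm gr}}
\def\loc{{\rm loc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Defect and finite generation in arbitrary dimension]{Defect and finite generation along a valuation in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky proved that, in dimension two, a finite separable extension of valued fields is without defect exactly when the extension of associated graded rings along the valuation becomes finitely generated after blowing up. As stated, this criterion fails in dimension three. We show in Theorem \ref{ThmA} that it becomes true for Noetherian local domains of any dimension, valuations of any rank and all finite field extensions, when the graded ring is replaced by Teissier's valuation algebra and the blow ups are allowed to be singular. In particular, every defectless extension becomes flat after blowing up, with a free extension of associated graded rings of rank $ef$. In Theorem \ref{ThmB} we obtain this with both rings normal, for tame extensions of rank 1 valuations of algebraic function fields of positive characteristic. This answers a question of Cutkosky in that case. Neither theorem assumes local uniformization.
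\end{abstract}

\maketitle

Let $\nu$ be a valuation of a field $K$, with value group $\Phi_{\nu}$, and let $R$ be a local domain with quotient field $K$ and maximal ideal $m_R$ which is dominated by $\nu$. The valuation ideals
$$
\cP_{\gamma}(R)=\{a\in R\mid \nu(a)\ge\gamma\},\qquad \cP^+_{\gamma}(R)=\{a\in R\mid \nu(a)>\gamma\}
$$
filter $R$, and Teissier \cite{T} attaches to this filtration the graded ring
$$
\gr_{\nu}(R)=\bigoplus_{\gamma}\cP_{\gamma}(R)/\cP^+_{\gamma}(R).
$$
If $B$ is a subring of the valuation ring, we write $B_{\loc}$ for its localization at the center of the valuation. A {\it local blow up} of $R$ is a ring $R[E]_{\loc}$, where $E$ is a finite subset of the valuation ring. These are the local rings of blow ups of $R$ which are dominated by $\nu$.

Let $L$ be a finite extension of $K$ and let $\nu^*$ be an extension of $\nu$ to $L$, with ramification index $e=[\Phi_{\nu^*}:\Phi_{\nu}]$ and residue degree $f$. The henselizations satisfy $[L^h:K^h]\ge ef$, and $(K,\nu)\rightarrow (L,\nu^*)$ is {\it without defect}, or {\it defectless}, if equality holds. It is {\it tame} if, in addition, $e$ is invertible in the residue field and the extension of residue fields is separable.

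Suppose that $S$ is a local domain with quotient field $L$ which dominates $R$ and is dominated by $\nu^*$. When $R$ and $S$ have dimension two, $R$ is excellent and $L$ is separable over $K$, Cutkosky \cite[Theorem 0.1]{C1} shows that there is no defect if and only if $R$ and $S$ have regular local blow ups $R_1\subset S_1$ such that $\gr_{\nu^*}(S_1)$ is a finitely generated $\gr_{\nu}(R_1)$-algebra. The construction of $R_1$ and $S_1$ goes back to Ghezzi, H\`a and Kashcheyeva \cite{GHK}, \cite{GK}. In higher dimension, finite generation after blowing up is proven in \cite[Theorem 1.5]{C2} for algebraic function fields of characteristic zero, using local monomialization. In arbitrary characteristic, Cutkosky, Mourtada and Teissier \cite[Sections 5 and 11]{CMT} and Ahmadian and Cutkosky \cite{AC} prove finite generation for certain simple extensions $R_1[z]$. These rings need not be normal, and need not contain a prescribed ring $S$.

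There are two obstacles to a general form of Cutkosky's theorem. A statement with regular rings would contain local uniformization. Moreover, in dimension three the graded rings can miss the defect altogether. Example \ref{Ex} is a Galois defect extension with regular $R$ and $S$ for which $\gr_{\nu}(R)=\gr_{\nu^*}(S)$.

The information which is lost is retained by the Rees algebra of the filtration, called the valuation algebra in \cite{T}. We grade both algebras by $\Phi_{\nu^*}$, setting
$$
\cA(R)=\bigoplus_{\gamma\in\Phi_{\nu^*}}\cP_{\gamma}(R)t^{\gamma}\ \subset\
\cA(S)=\bigoplus_{\gamma\in\Phi_{\nu^*}}\cP_{\gamma}(S)t^{\gamma},
$$
and we write $S\cA(R)$ for the subring generated by $S$ and $\cA(R)$. Then $\cA(S)$ is a finitely generated $S\cA(R)$-algebra if and only if there are nonzero $s_1,\ldots,s_m\in S$ such that
\begin{equation}\label{gen}
\cP_{\gamma}(S)=\big(as^I\mid a\in R,\ I\in\NN^m,\ \nu^*(as^I)\ge\gamma\big)S\quad\mbox{for all }\gamma.
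\end{equation}
In this case $\gr_{\nu^*}(S)$ is generated by $\gr_{\nu}(R)$, $S/m_S$ and the initial forms of the $s_i$.

We will say that $R\rightarrow S$ is {\it free along $\nu^*$} if the following three conditions hold:
\begin{enumerate}
\item[a)] $S$ is flat over $R$;
\item[b)] $\cA(S)$ is a finitely generated $S\cA(R)$-module;
\item[c)] $\gr_{\nu^*}(S)$ is a free $\gr_{\nu}(R)$-module of rank $ef$.
\end{enumerate}
Our first theorem has no hypothesis on dimension, rank, characteristic, separability or excellence.

\begin{Theorem}\label{ThmA}
Let $R$ be a Noetherian local domain with quotient field $K$ and let $L$ be a finite extension of $K$. Suppose that $S$ is a local domain with quotient field $L$ which dominates $R$ and is essentially of finite type over $R$, and that $\nu^*$ is a valuation of $L$ dominating $S$, with restriction $\nu$ to $K$. The following are equivalent.
\begin{enumerate}
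\item[1)] The extension $(K,\nu)\rightarrow (L,\nu^*)$ is without defect.
\item[2)] There are local blow ups $R_1\subset S_1$ of $R$ and $S$ such that $\cA(S_1)$ is a finitely generated $S_1\cA(R_1)$-algebra.
\item[3)] There are local blow ups $R'\subset S'$ of $R$ and $S$ such that, for every local blow up $R_1$ of $R'$, the extension $R_1\rightarrow S_1=S'[R_1]_{\loc}$ is free along $\nu^*$.
\end{enumerate}
\end{Theorem}

When $R$ is excellent, the ring $R_1$ in 3) can be chosen to be normal, but the construction does not make $S_1$ normal. Cutkosky asks in \cite[Question 1.4]{C2} whether, in a defectless extension, there is always a normal local blow up $R_1$ such that $\gr_{\nu^*}(S_1)$ is a finite $\gr_{\nu}(R_1)$-module, where $S_1$ is now the normal local ring lying over $R_1$. As explained there, the answer is yes in dimension two and for algebraic function fields of characteristic zero. Our second theorem gives a positive answer in positive characteristic and every dimension, for tame extensions of rank 1 valuations. An algebraic local ring of a function field $K/k$ is a local domain with quotient field $K$ which is essentially of finite type over $k$.

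\begin{Theorem}\label{ThmB}
Let $K$ be an algebraic function field over a field $k$ of characteristic $p>0$, and let $R$ be an algebraic local ring of $K$ dominated by a rank 1 valuation $\nu$. Suppose that $(K,\nu)\rightarrow (L,\nu^*)$ is a finite tame extension. Then there is a normal local blow up $R_1$ of $R$ such that $R_1\rightarrow S_1$ is free along $\nu^*$, where $S_1$ is the localization at the center of $\nu^*$ of the integral closure of $R_1$ in $L$.
\end{Theorem}

The theorem applies to every extension of degree less than $p$ and to every Galois extension of degree prime to $p$. If $\Phi_{\nu}$ is $p$-divisible and the residue field of $\nu$ is perfect, then all defectless extensions are tame. The two theorems thus have the following consequence.

\begin{Corollary}\label{CorC}
Let $K$, $R$ and $\nu$ be as in Theorem \ref{ThmB}, and suppose that $\nu$ has $p$-divisible value group and perfect residue field. A finite extension $(K,\nu)\rightarrow (L,\nu^*)$ is without defect if and only if there is a normal local blow up $R_1$ of $R$ such that $R_1\rightarrow S_1$ is free along $\nu^*$, where $S_1$ is the normal local ring of $L$ which lies over $R_1$ and is dominated by $\nu^*$.
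\end{Corollary}

We do not settle the whole of Cutkosky's question. For wildly ramified defectless extensions, for valuations of higher rank, and for rings which are not algebraic, we obtain only the possibly nonnormal rings $S_1$ of Theorem \ref{ThmA}.

The main step in Theorem \ref{ThmB} is the following substitute for local uniformization. The essential valuations of a normal Noetherian domain are the $\ZZ$-valued valuations of its height one primes. A nonzero element $y$ of the domain is {\it square free} if $w(y)\le 1$ for every essential valuation $w$.

\begin{Proposition}\label{PropD}
Let $K$, $R$ and $\nu$ be as in Theorem \ref{ThmB}. Suppose that $n$ is a positive integer prime to $p$ and that $f_1,\ldots,f_r\in K^{\times}$. Then there are a normal local blow up $R_1$ of $R$ and $y_1,\ldots,y_m\in R_1$ such that $y_1\cdots y_m$ is square free and each $f_j$ is the product of a unit of $R_1$, a monomial in $y_1,\ldots,y_m$ and an $n$-th power in $K$.
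\end{Proposition}

Its proof starts from Temkin's inseparable local uniformization \cite{Te}, which gives divisors whose multiplicities are powers of $p$. These multiplicities are then removed by toric blow ups involving general hypersurfaces.

Theorem \ref{ThmA} is related to the description of essentially finitely generated extensions of valuation rings, due to Knaf \cite[Theorem 4.1]{CN} in one direction and to Datta \cite{D} in the other. As in those papers, we work over the henselization and then descend. Their condition on the initial index does not appear here. Theorem \ref{ThmA} is proven in Sections \ref{SecFG} and \ref{SecND}, Proposition \ref{PropD} in Section \ref{SecSF} and Theorem \ref{ThmB} in Section \ref{SecTame}.

\section{Valuation bases and unramified extensions}\label{SecUn}

We fix an extension of $\nu^*$ to an algebraic closure of $L$, and from now on denote it and all of its restrictions by $\nu$. It has finite rank, since it dominates the Noetherian local ring $R$ \cite{Ab}. For an algebraic extension $F$ of $K$, let $V_F$ be its valuation ring and let $F^h\subset F^{sh}$ be its henselization and strict henselization. We have $L^h=LK^h$. We refer to \cite{E} for basic ramification theory.

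Nonzero elements $b_1,\ldots,b_n$ are {\it valuation independent} over $F$ if
$$
\nu\Big(\sum a_ib_i\Big)=\min_i\nu(a_ib_i)\quad\mbox{for all }a_1,\ldots,a_n\in F.
$$
A basis with this property is a {\it valuation basis} (see \cite{BCK}). Choose $e$ elements of $L$ whose values represent $\Phi_{\nu^*}/\Phi_{\nu}$, and $f$ elements of $V_L$ whose residues are a basis of the residue field extension. The initial forms of their $ef$ products are a basis of $\gr_{\nu}(L)=\gr_{\nu}(L^h)$ over $\gr_{\nu}(K)=\gr_{\nu}(K^h)$. So these products are valuation independent over $K^h$, and no family in $L^h$ with more than $ef$ members is. The same bound holds in any finite extension. By the fundamental inequality, a valuation therefore extends uniquely to a finite extension which has a valuation basis.

We call $z$ a {\it Hensel element} over $F$ if its minimal polynomial $H$ lies in $V_F[T]$ and $\nu(H'(z))=0$. Such an element lies in $F^{sh}$, and every finite subextension of $F^{sh}/F$ is generated by a Hensel element \cite[Chapters V and X]{R}. The ring $V_F[z]_{\loc}$ is a localization of an \'etale $V_F$-algebra. Hence it is normal and contains the integral closure of $V_F$ in $F(z)$, so that
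\begin{equation}\label{val}
V_{F(z)}=V_F[z]_{\loc}.
\end{equation}
A Hensel element over $K$ is also a Hensel element over $L$, as one sees by factoring $H$ in $V_L[T]$.

For normal excellent rings, the assertion on graded rings in the next lemma is \cite[Proposition 1.7]{C2}. We need it for the valuation ideals themselves, and without normality.

\begin{Lemma}\label{LemUn}
Suppose that $F$ is a finite extension of $K$ and $z$ is a Hensel element over $F$. There is a finite set $E_F\subset V_F$ with the following property. Let $A$ be a local domain with quotient field $F$ which is dominated by $\nu$ and contains $E_F$, and let $A_2=A[z]_{\loc}$. Then $A_2$ is a localization of an \'etale $A$-algebra, and
$$
\cP_{\gamma}(A_2)=\cP_{\gamma}(A)A_2,\qquad \cP^+_{\gamma}(A_2)=\cP^+_{\gamma}(A)A_2
$$
for all $\gamma$. Consequently $\gr_{\nu}(A_2)=\gr_{\nu}(A)\otimes_{A/m_A}A_2/m_{A_2}$.
\end{Lemma}

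\begin{proof}
The ring $B=V_F[z]=V_F[T]/(H)$ is finite over a valuation ring of finite rank, so it has only finitely many primes. Let $\mathfrak n$ be the center of $\nu$ on $B$, and choose $g\in B\setminus\mathfrak n$ lying in all the primes which are not contained in $\mathfrak n$. Then $B[1/g]=B_{\mathfrak n}=V_{F(z)}$. Write $g$ as a polynomial in $z$ over $V_F$, and let $E_F$ consist of its coefficients and those of $H$.

We have $A[z]=A[T]/(H)$, and $H'(z)$ is a unit in $A_2$. This gives the first assertion. The ring $V_F\otimes_AA_2$ is the localization of $B$ at a multiplicative set which contains $g$ and does not meet $\mathfrak n$, so it equals $V_{F(z)}$. Tensoring the injection $A/\cP_{\gamma}(A)\rightarrow V_F/\cP_{\gamma}(V_F)$ with the flat $A$-module $A_2$, we obtain an injection
$$
A_2/\cP_{\gamma}(A)A_2\rightarrow V_{F(z)}/\cP_{\gamma}(V_F)V_{F(z)}.
$$
Since $F$ and $F(z)$ have the same value group, $\cP_{\gamma}(V_F)V_{F(z)}=\cP_{\gamma}(V_{F(z)})$. Thus $\cP_{\gamma}(A_2)=\cP_{\gamma}(A)A_2$. The same argument applies to $\cP^+_{\gamma}$. The last assertion follows from flatness and the equality $m_AA_2=m_{A_2}$.
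\end{proof}

Both theorems will use the following criterion.

\begin{Proposition}\label{PropDesc}
Suppose that $z$ is a Hensel element over $K$. Let $R_1\subset S_1$ be Noetherian local domains with quotient fields $K$ and $L$ which are dominated by $\nu$ and contain the respective sets $E_K$ and $E_L$ of Lemma \ref{LemUn}. Set $R_2=R_1[z]_{\loc}$ and $S_2=S_1[z]_{\loc}$. Suppose that $L(z)$ has a valuation basis $b_1,\ldots,b_n$ over $K(z)$ such that $C=\bigoplus R_2b_i$ is a subring of $L(z)$ with $C_{\loc}=S_2$. Then $R_1\rightarrow S_1$ is free along $\nu^*$.
\end{Proposition}

\begin{proof}
Suppose that $u\in C$ has value zero. Its norm to $K(z)$ also has value zero, because the valuation of $K(z)$ extends uniquely to $L(z)$. So multiplication by $u$ on the free $R_2$-module $C$ has unit determinant, and $u$ is a unit of $C$. Thus $S_2=C$. Now $S_2$ is flat over $R_1$ and faithfully flat over $S_1$, which proves a).

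Let $\beta_i=\nu(b_i)$. By valuation independence,
\begin{equation}\label{split}
\cP_{\gamma}(S_2)=\bigoplus_i\cP_{\gamma-\beta_i}(R_2)b_i,
\end{equation}
and likewise for $\cP^+_{\gamma}$. Consider the ideal
$$
J_{\gamma}=\sum_i\cP_{\gamma-\beta_i}(R_1)\cP_{\beta_i}(S_1)\subset\cP_{\gamma}(S_1).
$$
Lemma \ref{LemUn} gives $\cP_{\gamma-\beta_i}(R_2)=\cP_{\gamma-\beta_i}(R_1)R_2$ and $b_i\in\cP_{\beta_i}(S_1)S_2$. Hence $\cP_{\gamma}(S_2)=J_{\gamma}S_2$, and $\cP_{\gamma}(S_1)=J_{\gamma}$ by faithful flatness. The $n$ ideals $\cP_{\beta_i}(S_1)$ are finitely generated, so b) holds.

By (\ref{split}), the initial forms of the $b_i$ are a basis of $\gr_{\nu}(S_2)$ over $\gr_{\nu}(R_2)$. Lemma \ref{LemUn} then shows that $\gr_{\nu}(S_2)$ is a finite free graded $\gr_{\nu}(R_1)$-module, having $\gr_{\nu}(S_1)$ as a graded direct summand. The ring $\gr_{\nu}(R_1)$ is nonnegatively graded, and its degree zero part is a field. By the graded form of Nakayama's lemma, the summand is free. Every element of $L$ has the form $s/a$ with $s\in S_1$ and $a\in R_1$. So on inverting the nonzero homogeneous elements of $\gr_{\nu}(R_1)$ we obtain $\gr_{\nu}(K)\subset\gr_{\nu}(L)$, and the rank is $ef$.
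\end{proof}

\section{Blowing up a defectless extension}\label{SecFG}

In this section we prove that 1) implies 3) in Theorem \ref{ThmA}. The point is to rescale a valuation basis so that it spans a ring containing prescribed elements.

Let $n=ef$, and let $c_1,\ldots,c_n\in L$ be valuation independent over $K^h$. Since there is no defect, they are a basis of $L^h$ over $K^h$. Choose a Hensel element $z\in K^h$ such that $K_2=K(z)$ contains the coordinates, with respect to the $c_i$, of the members of a $K$-basis of $L$. Then $c_1,\ldots,c_n$ is a valuation basis of $L(z)$ over $K_2$.

Let $\Sigma$ be a finite subset of $V_L$ which contains $1$ and $E_L$, and is such that $S\subset R[\Sigma]_{\loc}$. Expand
$$
s=\sum_l a_{sl}c_l\quad (s\in\Sigma),\qquad c_ic_j=\sum_l a_{ijl}c_l
$$
with coefficients in $K_2$. For the nonzero coefficients, the values
\begin{equation}\label{values}
\nu(a_{sl}c_l)\quad\mbox{and}\quad\delta_{ijl}=\nu(a_{ijl}c_l)-\nu(c_ic_j)
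\end{equation}
are nonnegative, by valuation independence. Choose a finitely generated monoid $M$ of nonnegative elements of $\Phi_{\nu^*}$ which contains the values (\ref{values}) and meets each of the $e$ cosets of $\Phi_{\nu}$. By Dickson's lemma, $M$ is well ordered. Define
$$
\beta_l=\min\big(M\cap(\nu(c_l)+\Phi_{\nu})\big),
$$
and choose $b_l\in Kc_l$ of value $\beta_l$. Then $b_1,\ldots,b_n\in V_L$ is again a valuation basis of $L(z)$ over $K_2$.

Since $K_2$ has value group $\Phi_{\nu}$, the minimality of $\beta_l$ shows that an element of $K_2b_l$ whose value is in $M$ belongs to $V_{K_2}b_l$. If the component of $s\in\Sigma$ in $K_2b_l$ is nonzero, it has value $\nu(a_{sl}c_l)\in M$. If the component of $b_ib_j$ in $K_2b_l$ is nonzero, it has value $\beta_i+\beta_j+\delta_{ijl}\in M$. Thus all coordinates of the elements of $\Sigma$ and of the products $b_ib_j$, in the basis $b_1,\ldots,b_n$, lie in $V_{K_2}$.

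By (\ref{val}), there is a local blow up $R'$ of $R$ containing $E_K$ such that these finitely many coordinates lie in $R'[z]_{\loc}$. Set
$$
S'=R'[\Sigma,b_1,\ldots,b_n]_{\loc},
$$
which is a local blow up of $S$. Suppose that $R_1$ is a local blow up of $R'$. Let $S_1=S'[R_1]_{\loc}=R_1[\Sigma,b_1,\ldots,b_n]_{\loc}$ and $R_2=R_1[z]_{\loc}$. The module $C=\bigoplus R_2b_l$ is closed under multiplication and contains $\Sigma$, hence contains $1$. Therefore $C=R_2[\Sigma,b_1,\ldots,b_n]$ and $C_{\loc}=S_1[z]_{\loc}$. By Proposition \ref{PropDesc}, $R_1\rightarrow S_1$ is free along $\nu^*$. This proves 3).

\section{The valuation algebra detects defect}\label{SecND}

Statement 3) of Theorem \ref{ThmA} clearly implies 2). The following proposition, applied to $R_1\rightarrow S_1$, completes the proof of the theorem.

\begin{Proposition}\label{PropConv}
Let assumptions be as in Theorem \ref{ThmA}, and suppose that $\cA(S)$ is a finitely generated $S\cA(R)$-algebra. Then $(K,\nu)\rightarrow (L,\nu^*)$ is without defect.
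\end{Proposition}

\begin{proof}
Choose $s_1,\ldots,s_m$ as in (\ref{gen}). After adding finitely many elements to this list, we may assume that $S=R[s_1,\ldots,s_m]_{\loc}$. Let $F=K^h$ and $N=[L^h:F]$. The conjugates over $F$ of a nonzero $x\in L^h$ all have the same value. So its minimal polynomial $T^d+a_1T^{d-1}+\cdots+a_d$ satisfies
\begin{equation}\label{min}
d\le N,\qquad \nu(a_j)\ge j\nu(x),\qquad \nu(a_d)=d\nu(x).
\end{equation}
Let $\mu_1,\ldots,\mu_r$ be the monomials $s^I$ in which all exponents are less than $N$. For $\gamma\in\Phi_{\nu^*}$, set
$$
M_{\gamma}=\Big\{\sum_j a_j\mu_j\ \Big|\ a_j\in F\mbox{ and }\nu(a_j\mu_j)\ge\gamma\mbox{ for all }j\Big\}.
$$
We will show that
\begin{equation}\label{strict}
x\in M_{\nu(x)}\quad\mbox{for all nonzero }x\in L^h.
\end{equation}

By (\ref{min}), we can use the minimal polynomials of the $s_i$ to lower the exponents in a product $as^I$, with $a\in F$, without creating terms of smaller value. Hence $as^I\in M_{\gamma}$ whenever $\nu(as^I)\ge\gamma$. It follows that $M_{\gamma}M_{\gamma'}\subset M_{\gamma+\gamma'}$. In particular, $M_0$ is a subring of $V_{L^h}$ containing $V_F[s_1,\ldots,s_m]$. If $u\in M_0$ has value zero, then $u^{-1}\in V_F[u]\subset M_0$ by (\ref{min}). So $M_0=(M_0)_{\loc}$, and $S\subset M_0$.

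Now (\ref{gen}) gives $\cP_{\gamma}(S)\subset M_{\gamma}$. Every element of $L$ is the quotient of an element of $S$ by an element of $R$, so (\ref{strict}) holds for $x\in L$. Thus $V_L\subset M_0$. By (\ref{val}), $V_{L^h}$ is the union of the rings $V_L[z]_{\loc}$, where $z\in V_F$ runs over the Hensel elements over $K$. Hence $M_0=V_{L^h}$. Every nonzero element of $L^h$ is the product of an element of $L$ and a unit of $V_{L^h}$, so (\ref{strict}) holds in general.

Suppose that there is a nontrivial relation $\sum a_j\mu_j=0$ over $F$, and number the terms so that $a_1\mu_1$ has the least value. Then $\mu_1=-\sum_{j>1}(a_j/a_1)\mu_j$, where each term has value at least $\nu(\mu_1)$. Omitting $\mu_1$ from the list therefore changes none of the $M_{\gamma}$. We may thus assume that the $\mu_j$ are linearly independent over $F$. Then (\ref{strict}) says that they are a valuation basis of $L^h$ over $K^h$, and so $[L^h:K^h]\le ef$.
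\end{proof}

\begin{Remark}\label{Rem}
The main step in the proof of Cutkosky's theorem is \cite[Proposition 0.3]{C1}, which concerns a two dimensional regular ring $S$ and a nondiscrete valuation of rational rank 1. In that situation, finite generation of $\gr_{\nu}(S)$ over $\gr_{\nu}(R)$ already implies (\ref{gen}). So Proposition \ref{PropConv} recovers this step, without assuming separability.

To see this, let the initial forms of $s_1,\ldots,s_m$ be generators, and let $J_{\gamma}$ be the right hand side of (\ref{gen}). The elements of $S$ have only finitely many values below any given bound, so successive approximation gives $\cP_{\gamma}(S)=J_{\gamma}+\cP_{\gamma'}(S)$ for all $\gamma'\ge\gamma$. The ideal $Q=\bigcap_{\gamma'}\cP_{\gamma'}(S)\hat S$ is prime, and $\nu$ extends to a valuation dominating $\hat S/Q$ with the same value group. As this group is not discrete, $\dim\hat S/Q\ge 2$ by the Krull--Akizuki theorem. Hence $Q=0$. By Chevalley's lemma, each power of $m_S$ contains some $\cP_{\gamma'}(S)$. Krull's intersection theorem now gives $\cP_{\gamma}(S)=J_{\gamma}$.
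\end{Remark}

The next example shows that in dimension three the valuation algebra cannot be replaced by the graded ring in 2) of Theorem \ref{ThmA}. It places the classical inseparable example, recalled in the introduction of \cite{C1}, in the residue field of a divisor.

\begin{Example}\label{Ex}
Let $k$ be a field of characteristic $p>0$, and set
$$
u=y^p-z^{p-1}y,\qquad R=k[x,u,z]_{(x,u,z)}\subset S=k[x,y,z]_{(x,y,z)}.
$$
The extension $K\subset L$ of quotient fields is Galois of degree $p$, with group generated by $y\mapsto y+z$. Choose $\xi\in xk[[x]]$ transcendental over $k(x)$. For a polynomial $G=z^aG_0(x,y)+z^{a+1}G_1(x,y)+\cdots$ with $G_0\ne0$, define
$$
\nu^*(G)=(a,{\rm ord}_x\,G_0(x,\xi))\in(\ZZ^2)_{\rm lex}.
$$
This valuation dominates $S$ and has residue field $k$. It is Galois invariant, so it is the only extension to $L$ of its restriction $\nu$ to $K$. The values of $x,z\in K$ generate $\ZZ^2$, so $e=f=1$, while $[L^h:K^h]=p$. Thus the extension has defect. However, $\gr_{\nu}(R)$ and $\gr_{\nu^*}(S)$ are both the polynomial ring over $k$ in the initial forms of $x$ and $z$.
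\end{Example}

\section{Square free divisors along a valuation}\label{SecSF}

In this section we prove Proposition \ref{PropD}, and $K$, $R$ and $\nu$ are as in its statement. We regard $\Phi_{\nu}$ as a subgroup of $\RR$. We will use the dimension formula
\begin{equation}\label{dim}
{\rm ht}\,P+{\rm trdeg}_k\,\kappa(P)={\rm trdeg}_k\,K,
\end{equation}
where $P$ is a prime of an algebraic local ring of $K$ and $\kappa(P)$ is its residue field.

Discrete valuations are handled by N\'eron's smoothening argument \cite[Chapter 3]{BLR}. We include it in the form we need, since $k$ is arbitrary.

\begin{Lemma}\label{LemDisc}
If $\nu$ is discrete, then $R$ has a regular local blow up.
\end{Lemma}

\begin{proof}
We may assume that $\Phi_{\nu}=\ZZ$ and that $R$ contains an element of value $1$. Write $R=A/I$, where $A$ is a local ring of a polynomial ring over $k$, and let $c={\rm ht}\,I$. We evaluate $\nu$ on $A$ through $R$, and choose $t\in A$ of value $1$. The $A$-module $\Omega_{A/\FF_p}$ is free. Since $K$ is separable over $\FF_p$, the map $IA_I/I^2A_I\rightarrow\Omega_{A/\FF_p}\otimes_AK$ is injective \cite[Theorems 25.2 and 26.9]{M}. So there are $G_1,\ldots,G_c\in I$ and derivations $D_1,\ldots,D_c$ of $A$ with $\Delta=\det(D_iG_j)\notin I$.

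If the $G_j$ are linearly independent in $m_A/m_A^2$, then they generate a prime of height $c$. This prime is $I$, and $R$ is regular. Otherwise we may assume that $G_1\in m_A^2$, after an invertible linear change of the $G_j$, which does not affect $\nu(\Delta)$. The map $A\rightarrow V_K$ extends to $A[m_A/t]$. Let $A'$ be the localization of this ring at the center of $\nu$, and let $I'$ be the kernel of $A'\rightarrow V_K$. Then $A'$ is regular, $A'/I'$ is a local blow up of $R$, and ${\rm ht}\,I'=c$ because $A'_{I'}=A_I$. The $tD_i$ extend to derivations of $A'$, and $G_1/t^2,G_2/t,\ldots,G_c/t$ lie in $I'$. The determinant formed from these new data has value $\nu(\Delta)-1$. Since values on $A'$ are nonnegative, the process reaches a regular ring after finitely many steps.
\end{proof}

The next lemma is a Bertini theorem which is valid over any field of characteristic $p$.

\begin{Lemma}\label{LemBer}
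Suppose that $R$ is normal of dimension at least $3$ and that $D$ is a height one prime of $R$, with essential valuation $w_D$. Let $0\ne x\in D$, $m=w_D(x)$, $v\in R\setminus D$, $h_0\in m_R$ and $N\ge1$. Then there is an $h\in h_0+m_R^N$, not in $D$, with the following property. For every height two prime $P$ containing $D$ and $h$, we have $v\notin P$, the ring $R_P$ is regular with regular parameters $\pi,h$ for some $\pi$, and $x$ is a unit of $R_P$ times $\pi^m$.
\end{Lemma}

\begin{proof}
Let $A=R/D$. Its quotient field is not perfect, and is generated by $m_A^N$. So there is an $h_1\in h_0+m_R^N$ whose residue is not a $p$-th power in this field. Then $A'=A[T]/(T^p-h_1)$ is a domain which is finite over $A$, and its regular locus is open and nonempty. Let $\pi\in D$ generate $DR_D$. There is a proper closed subset $Z$ of ${\rm Spec}(A)$ such that the following hold for every prime $P\supset D$ outside of $Z$:
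$$
v\notin P,\qquad DR_P=\pi R_P,\qquad xR_P=\pi^mR_P,\qquad A'_P\mbox{ is regular}.
$$
Let $P_1,\ldots,P_s$ be the height two primes of $R$ which lie in $Z$. They are finite in number, being minimal in $Z$, and none of them is $m_R$. By prime avoidance, there is a $c\in m_R^N$ such that $c\in P_i$ if and only if $h_1\notin P_i$. Set $h=h_1+c^p$. Then $h$ is in none of the $P_i$. Also $h\notin D$, since its residue is not a $p$-th power, and $A'\cong A[T]/(T^p-h)$.

Let $P$ be a height two prime containing $D$ and $h$. Then $P\notin Z$, so $A_P[T]/(T^p-h)$ is a regular local ring of dimension one. Its cotangent space is the direct sum of $PA_P/(P^2,h)A_P$ and the line spanned by $T$. Hence $PA_P=hA_P$, and so $PR_P=(\pi,h)R_P$.
\end{proof}

We now show how to replace a multiple divisor by a reduced one, at the cost of an $n$-th power, while leaving a second divisor $v=0$ undisturbed.

\begin{Lemma}\label{LemTor}
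Suppose that $R$ is normal of dimension at least $3$ and that $\nu$ is not discrete. Let $q$ and $n$ be relatively prime positive integers. Suppose that $x\in m_R$ lies in exactly one height one prime $D$, that $m=w_D(x)$ divides $q$, and that $v\in R\setminus D$. Then there are a normal local blow up $R_1$ of $R$ and $y,g\in R_1$ with
$$
x=y^qg^n
$$
such that every essential valuation $w$ of $R_1$ satisfies one of the following:
\begin{enumerate}
\item[i)] $w$ is an essential valuation of $R$ and $w(y)=0$;
\item[ii)] $w(v)=0$ and $w(y)\le 1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The numbers $\nu(h)/\nu(x)$ with $0\ne h\in R$ map onto a submonoid of $\RR/\ZZ$. It is infinite since $\nu$ is not discrete, and is therefore dense. The intervals $(a/q,b/n)$, where $a,b$ are integers with $qb-na=1$, are the integer translates of a single nonempty open interval. So there are such $a,b$ and an $h_0\in R$ with
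\begin{equation}\label{interval}
\frac aq<\frac{\nu(h_0)}{\nu(x)}<\frac bn.
\end{equation}
Multiplying $h_0$ by a power of $x$, we may assume that $a,b>0$. Since $\nu$ has rank 1, all elements of $m_R^N$ have value greater than $\nu(h_0)$ when $N$ is large. For such an $N$, choose $h$ by Lemma \ref{LemBer}, so that $\nu(h)=\nu(h_0)$. Set $y=x^bh^{-n}$ and $g=x^{-a}h^q$. Both have positive value by (\ref{interval}), and
\begin{equation}\label{toric}
x=y^qg^n,\qquad h=y^ag^b.
\end{equation}
Let $R_1$ be the localization at the center of $\nu$ of the normalization of $R[y,g]$.

Let $w$ be an essential valuation of $R_1$, and let $P$ be its center on $R$. The residue field of $w$ is algebraic over $\kappa(P)(\overline y,\overline g)$, where the bars denote residues. By (\ref{dim}),
\begin{equation}\label{height}
{\rm ht}\,P=1+{\rm trdeg}_{\kappa(P)}\,\kappa(P)(\overline y,\overline g).
\end{equation}

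First suppose that $w(x)=0$. Then $w(y)=w(g)=w(h)=0$ by (\ref{toric}). Thus $x$ and $h$ are units in the normal ring $R_P$, which therefore contains the normalization of $R[y,g]$. So $R_P$ is the valuation ring of $w$, and i) holds.

Now suppose that $w(x)>0$. By (\ref{toric}), one of $\overline y,\overline g$ is zero, and $w(h)>0$. Hence $P$ contains $D$ and $h$, so that ${\rm ht}\,P\ge2$. It follows from (\ref{height}) that ${\rm ht}\,P=2$ and that the other one of $\overline y,\overline g$ is transcendental over $\kappa(P)$. By the choice of $h$, we have $w(v)=0$, and $R_P$ has regular parameters $\pi,h$ with $x=\epsilon\pi^m$ for a unit $\epsilon$.

It remains to show that $w(y)=1$ if $w(y)>0$. In this case $\overline g$ is transcendental over $\kappa(P)$, so $w(g)=0$ and
$$
w(\pi)=\frac qm\,w(y),\qquad w(h)=a\,w(y).
$$
The integers $q/m$ and $a$ are relatively prime. Let $\tau=h^{q/m}\pi^{-a}$. As $g=\epsilon^{-a}\tau^m$, the residue of $\tau$ is transcendental over $\kappa(P)$. The quotient of two monomials in $\pi,h$ with the same $w$-value is a power of $\tau$. Hence the $w$-value of a sum of distinct monomials in $\pi,h$, whose coefficients are units of $R_P$, is the least value of these monomials. Every element of $R_P$ is such a sum modulo an arbitrarily high power of $PR_P$. Thus the value group $\ZZ$ of $w$ is generated by $w(\pi)$ and $w(h)$. Both are multiples of $w(y)$, so $w(y)=1$.
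\end{proof}

We will use Temkin's theorem \cite[Theorem 1.3.2]{Te} in the following form.

\begin{Theorem}[Temkin]\label{ThmTe}
There are a normal local blow up $R_0$ of $R$ and a finite purely inseparable extension $K'$ of $K$ such that the integral closure of $R_0$ in $K'$ is a regular local ring.
\end{Theorem}

\begin{proof}[Proof of Proposition \ref{PropD}]
It suffices to express the $f_j$ using Laurent monomials, since exponents can be reduced modulo $n$. After a local blow up, the residue field of $\nu$ is algebraic over $R/m_R$. All further local blow ups then have the same dimension as $R$, by (\ref{dim}). If $\nu$ is discrete or $\dim R\le2$, then $R$ has a regular local blow up, by Lemma \ref{LemDisc} or by \cite{L}. This ring is factorial, and we take the $y_i$ to be the nonassociate primes occurring in the factorizations of the $f_j$.

Suppose then that $\nu$ is not discrete and $\dim R\ge3$. Let $R_0$ and $K'$ be as in Theorem \ref{ThmTe}, and let $R_0'$ be the integral closure of $R_0$ in $K'$. Let $q$ be a power of $p$ with $(K')^q\subset K$. Each $f_j$ is a unit of $R_0'$ times a Laurent monomial in nonassociate primes $\pi_1,\ldots,\pi_m$ of the factorial ring $R_0'$. Set $x_i=\pi_i^q\in R_0$. Then $f_j^q$ is a unit of $R_0$ times a Laurent monomial in the $x_i$. Since $q$ is prime to $n$,
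\begin{equation}\label{class}
f_j\in R_0^{\times}\,x_1^{\ZZ}\cdots x_m^{\ZZ}\,(K^{\times})^n\quad\mbox{for all }j.
\end{equation}
The map ${\rm Spec}(R_0')\rightarrow{\rm Spec}(R_0)$ is a homeomorphism. So exactly one essential valuation $w_i$ of $R_0$ is positive on $x_i$, and $w_1,\ldots,w_m$ are distinct. The product of $w_i(x_i)$ and the ramification index of $w_i$ in $K'$ is $q$. Thus $w_i(x_i)$ divides $q$.

We construct successive normal local blow ups $R_0=T_0\subset T_1\subset\cdots\subset T_m$ and elements $y_i,g_i\in T_i$ with $x_i=y_i^qg_i^n$, such that the following two conditions hold in $T_i$.
\begin{enumerate}
\item[1)] The product $y_1\cdots y_i$ is square free.
\item[2)] For $l>i$, the only essential valuation which is positive on $x_l$ is $w_l$, and $w_l(y_1\cdots y_i)=0$.
\end{enumerate}
They hold in $T_0$. Given $T_{i-1}$, apply Lemma \ref{LemTor} with
$$
x=x_i,\qquad v=y_1\cdots y_{i-1}x_{i+1}\cdots x_m
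$$
to obtain $T_i$, $y_i$ and $g_i$. An essential valuation of $T_i$ which is positive on $v$ is an essential valuation of $T_{i-1}$ and vanishes on $y_i$. Every other one is at most $1$ on $y_i$. Since each $x_l$ is a nonunit of $T_i$, conditions 1) and 2) follow. By (\ref{class}), the ring $R_1=T_m$ and the elements $y_1,\ldots,y_m$ satisfy the conclusions of the proposition.
\end{proof}

\section{Normal local rings in a tame extension}\label{SecTame}

We now prove Theorem \ref{ThmB}. We first make $L/K$ into a Kummer extension by an unramified base change. Choose $c_1,\ldots,c_e\in L$ whose values represent $\Phi_{\nu^*}/\Phi_{\nu}$, and $f_i\in K$ with $\nu(f_i)=e\nu(c_i)$. The field $LK^{sh}$ is henselian with separably closed residue field, and $e$ is prime to $p$. So the unit $f_i/c_i^e$ is an $e$-th power in this field, and there are $\theta_i\in LK^{sh}$ with $\theta_i^e=f_i$. Their values lie in distinct cosets of $\Phi_{\nu}$, so they are valuation independent over $K^{sh}$.

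Since the residue field extension is separable, Hensel's lemma gives a subfield of $L^h\cap K^{sh}$ of degree $f$ over $K^h$. Since there is no defect,
$$
[LK^{sh}:K^{sh}]\le [L^h:K^h]/f=e.
$$
Thus $\theta_1,\ldots,\theta_e$ is a basis of $LK^{sh}$ over $K^{sh}$. Choose a Hensel element $z$ over $K$ such that $K_2=K(z)$ contains the $e$-th roots of unity, and is so large that the $\theta_i$ lie in $L(z)$ and span it over $K_2$. Then $L(z)$ is Galois over $K_2$, with group $G$ of order $e$. The group acts on $\theta_i$ through a character $\chi_i$. These characters are distinct, because $\theta_i/\theta_j\notin K_2$ for $i\ne j$.

Let $E_K$ and $E_L$ be the sets of Lemma \ref{LemUn}. Each element of $E_L$ is a quotient $s/s'$, where $s$ and $s'$ are integral over $V_K$ and $\nu(s')=0$. Replace $R$ with a local blow up which contains $E_K$ and the coefficients of equations of integral dependence for these $s$ and $s'$. Now apply Proposition \ref{PropD} to $f_1,\ldots,f_e$, with $n=e$. We obtain a normal local blow up $R_1$, a square free product $y_1\cdots y_m$ in $R_1$, and expressions
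$$
f_i=u_i\,y_1^{a_{i1}}\cdots y_m^{a_{im}}\,g_i^e
$$
with $u_i\in R_1^{\times}$, $g_i\in K^{\times}$ and $0\le a_{ij}<e$. The normal local ring $S_1$ of the theorem contains $E_L$. By Lemma \ref{LemUn}, $R_2=R_1[z]_{\loc}$ and $S_2=S_1[z]_{\loc}$ are localizations of \'etale algebras over $R_1$ and $S_1$ respectively. So they are normal, and $y_1\cdots y_m$ is square free in $R_2$.

The elements $b_i=\theta_i/g_i$ are a valuation basis of $L(z)$ over $K_2$. We have $b_i^e\in R_2$, and
\begin{equation}\label{small}
0\le w(b_i^e)<e\quad\mbox{for every essential valuation $w$ of $R_2$.}
\end{equation}
Let $C$ be the integral closure of $R_2$ in $L(z)$. We compute it in the same way as the normalization of a cyclic cover \cite[\S3]{EV}. The projection $\frac1e\sum_{\sigma\in G}\chi_i(\sigma)^{-1}\sigma$ of $L(z)$ onto $K_2b_i$ preserves $C$, so $C=\bigoplus_i(C\cap K_2b_i)$. Suppose that $a\in K_2$ and $ab_i\in C$. Then $a^eb_i^e\in R_2$, and (\ref{small}) forces $w(a)\ge0$ for every essential valuation $w$ of $R_2$. Hence $a\in R_2$. As the $b_i$ are integral over $R_2$, we conclude that
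$$
C=\bigoplus_{i=1}^eR_2b_i.
$$
The normal ring $S_2$ contains $C$, and $C_{\loc}$ contains $S_1$ and $z$. Thus $C_{\loc}=S_2$. By Proposition \ref{PropDesc}, $R_1\rightarrow S_1$ is free along $\nu^*$, which proves Theorem \ref{ThmB}.

\begin{thebibliography}{GHK}

\bibitem[Ab]{Ab} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.

\bibitem[AC]{AC} R. Ahmadian and S. D. Cutkosky, Generating sequences of valuations on simple extensions of domains, arXiv:2308.05656.

\bibitem[BCK]{BCK} A. Blaszczok, P. Cubides Kovacsics and F.-V. Kuhlmann, On valuation independence and defectless extensions of valued fields, arXiv:1803.09821.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, N\'eron Models, Springer, 1990.

\bibitem[C1]{C1} S. D. Cutkosky, The role of defect and splitting in finite generation of extensions of associated graded rings along a valuation, Algebra Number Theory 11 (2017), no. 6; arXiv:1701.01074.

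\bibitem[C2]{C2} S. D. Cutkosky, Finite generation of extensions of associated graded rings along a valuation, arXiv:1704.05713.

\bibitem[CMT]{CMT} S. D. Cutkosky, H. Mourtada and B. Teissier, On the construction of valuations and generating sequences on hypersurface singularities, arXiv:1904.10702.

\bibitem[CN]{CN} S. D. Cutkosky and J. Novacoski, Essentially finite generation of valuation rings in terms of classical invariants, arXiv:1907.01859.

\bibitem[D]{D} R. Datta, Essential finite generation of extensions of valuation rings, arXiv:2101.08337.

\bibitem[E]{E} O. Endler, Valuation Theory, Springer, 1972.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, Lectures on Vanishing Theorems, Birkh\"auser, 1992.

\bibitem[GHK]{GHK} L. Ghezzi, H. T. H\`a and O. Kashcheyeva, Toroidalization of generating sequences in dimension two function fields, J. Algebra 301 (2006), 838--866.

\bibitem[GK]{GK} L. Ghezzi and O. Kashcheyeva, Toroidalization of generating sequences in dimension two function fields of positive characteristic, J. Pure Appl. Algebra 209 (2007), 631--649.

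\bibitem[L]{L} J. Lipman, Desingularization of two-dimensional schemes, Ann. of Math. 107 (1978), 151--207.

\bibitem[M]{M} H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem[R]{R} M. Raynaud, Anneaux Locaux Hens\'eliens, Lecture Notes in Math. 169, Springer, 1970.

\bibitem[T]{T} B. Teissier, Valuations, deformations, and toric geometry, in: Valuation Theory and its Applications II, Fields Inst. Commun. 33, Amer. Math. Soc., 2003, 361--459.

\bibitem[Te]{Te} M. Temkin, Inseparable local uniformization, J. Algebra 373 (2013), 65--119; arXiv:0804.1554.

\end{thebibliography}

\end{document}
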